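\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}

\title{Perfect State Transfer without Solvable Cayley Presentations}
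\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Arnad\'ottir and Guo proved that, for odd $q\ge5$, the $\SL(2,q)$ graph of Pantangi and Sin, which admits perfect state transfer, has no abelian Cayley presentation. We prove that every non-solvable finite group has a connected Cayley graph with perfect state transfer that is a Cayley graph of no solvable group.

We also give a necessary condition, valid over every finite group, for a conjugacy-closed Cayley graph to have an abelian presentation. Over the non-solvable general and special linear and unitary groups it is also sufficient. In particular, the $\GL(2,q)$ and $\GU(2,q)$ graphs of Pantangi and Sin have no abelian presentation for any odd $q\ge5$. Next we show that every finite group is a direct factor of infinitely many groups having a graphical regular representation with perfect state transfer. These results settle two problems of \'Arnad\'ottir and Guo. Finally, we construct a connected Cayley graph with perfect state transfer on $2646\equiv2\pmod4$ vertices.
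\end{abstract}

\maketitle

\section{Introduction}

A Cayley graph does not determine its group. The groups over which a graph $X$ has a Cayley presentation are the regular subgroups of $\Aut(X)$ \cite{Sab1958}, and they may differ greatly in structure. When a graph with some property is built from a complicated group, it is therefore natural to ask whether a simpler group would have produced the same graph.

We ask this for quantum walks. If $X$ has adjacency matrix $A$ and $U(t)=\exp(itA)$, then $X$ has \textsl{perfect state transfer} (PST) between distinct vertices $u$ and $v$ at time $\tau$ when $|U(\tau)_{v,u}|=1$. \'Arnad\'ottir and Guo \cite{AG} observed that many published examples of PST over non-abelian groups have abelian presentations. They then gave the first infinite family that provably has none: the graphs of Pantangi and Sin \cite{PS} over $\SL(2,q)$, for odd $q\ge5$ \cite[Theorem~6.10]{AG}. These graphs are nevertheless Cayley graphs of metabelian groups (Remark~\ref{rem:metabelian}).

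Our main result replaces the groups $\SL(2,q)$ by all non-solvable groups, and excludes all solvable presentations. We prove that \textsl{a finite group has a connected Cayley graph with PST and no solvable Cayley presentation if and only if it is not solvable} (Theorem~\ref{thm:main}). In fact no solvable group of automorphisms is transitive on our graphs. The theorem covers every non-abelian simple group, although a conjugacy-closed connection set cannot give PST on a group with no central involution. The proof isolates a spectral condition that passes from a section of a group to the whole group, and verifies it for Thompson's minimal simple groups.

Our second result contains \cite[Theorem~6.10]{AG} as a special case. Let $S\subseteq G$ be conjugacy-closed and let $Q$ be a component of $G$. If $\Cay(G,S)$ has an abelian presentation, then each set $Qg\sm C_G(Q)$ is contained in $S$ or disjoint from it, and the converse holds when $G'=Q$ and $C_G(Q)$ is abelian (Theorem~\ref{thm:criterion}). It follows that none of the three Cayley graph families of Pantangi and Sin has a member with $q\ge5$ and an abelian presentation, which solves \cite[Problem~6.12]{AG}. The closest earlier work concerns almost simple groups. Automorphisms and Cayley presentations of their conjugacy-closed graphs were studied in \cite{PV,GGRV}, and Cao, Lv and Xia \cite{CLX} recently determined the full automorphism groups. We follow these papers in passing to a primitive action on blocks. Their results do not cover $\GL(2,q)$ or $\GU(2,q)$, even modulo $\pm I$, and most of our argument deals with the kernel of the action on blocks.

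A \textsl{graphical regular representation} (GRR) of $G$ is a Cayley graph of $G$ whose automorphism group is regular, so that $G$ is its only Cayley group. We show that for every finite group $G$ there are infinitely many $2$-groups $P$ such that $G\times P$ has a GRR with PST (Theorem~\ref{thm:grr}). This answers the first question in each of \cite[Problems~8.2 and~8.3]{AG}. Lastly, a non-abelian group with an abelian subgroup of index two has a connected Cayley graph with PST only if its order is divisible by four \cite[Theorem~5.6]{AG}. We show that this fails for index three (Proposition~\ref{prop:index3}).

After the preliminaries of Section~\ref{sec:prelim}, we prove these results in the order just described, and we close with open problems. No computer calculation is used. The classification of finite simple groups enters through Propositions~\ref{prop:praeger} and~\ref{prop:li}.

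\section{Quantum walk and group ring preliminaries}\label{sec:prelim}

All groups are finite. In $\Cay(G,S)$ the vertices $x$ and $y$ are adjacent when $yx^{-1}\in S$. We write $R_g\colon x\mapsto xg$ and $L_g\colon x\mapsto gx$, and $R(H)$, $L(H)$ for the corresponding permutation groups when $H\le G$.

An element $a=\sum a(g)g$ of $\Q G$ is identified with the matrix of left multiplication by $a$, whose $(y,x)$-entry is $a(yx^{-1})$. Its transpose is $a^*=\sum a(g)g^{-1}$. A subset of $G$ is identified with the sum of its elements, so $S$ is the adjacency matrix of $\Cay(G,S)$. If $S$ is conjugacy-closed, its eigenvalues are the numbers $\sum_{s\in S}\chi(s)/\chi(1)$, for the irreducible characters $\chi$.

For a square matrix $A$, let $\Aut(A)$ be the group of permutations commuting with $A$. Then $R(G)\le\Aut(a)$ for all $a\in\Q G$, and a permutation that commutes with $L_g$ for all $g$ in a generating set lies in $R(G)$. All-ones matrices are denoted by $J$.

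Our only source of PST is the following familiar calculation; compare \cite{BGS,GGPT}.

\begin{lem}\label{lem:pst}
Let $A$ be a real symmetric matrix with eigenvalues in $4\Z$, and let $P_1,\dots,P_k$ be symmetric permutation matrices commuting with each other and with $A$. For any signs and any real $c$, the matrix $\exp\bigl(\frac{i\pi}2(A\pm P_1\pm\dots\pm P_k+cI)\bigr)$ is a scalar multiple of $P_1\cdots P_k$.
\end{lem}

\begin{proof}
We have $\exp(i\pi A/2)=I$ and $\exp(\pm i\pi P_j/2)=\pm iP_j$.
\end{proof}

\begin{lem}\label{lem:separate}
Let $A$ and $B$ be commuting real symmetric matrices. If no non-zero difference of eigenvalues of $A$ is a difference of eigenvalues of $B$, then $\Aut(A+B)=\Aut(A)\cap\Aut(B)$.
\end{lem}

\begin{proof}
Diagonalize $A$ and $B$ simultaneously. By the hypothesis, $A$ is scalar on each eigenspace of $A+B$. Hence $A$ and $B$ are polynomials in $A+B$.
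\end{proof}

\begin{lem}\label{lem:blowup}
Let $A$ be the adjacency matrix of a vertex-transitive graph, with loops allowed. If $\Aut(A\otimes J_c)$ or $\Aut(A\otimes I_c)$ has a solvable transitive subgroup, then so does $\Aut(A)$.
\end{lem}

\begin{proof}
In the first case, group equal rows to write $A=A_0\otimes J_d$, where the rows of $A_0$ are distinct. A solvable transitive subgroup of $\Aut(A_0\otimes J_{cd})$ permutes the classes of equal rows, and so induces a solvable transitive group $B\le\Aut(A_0)$. In the second case write $A=A_0\otimes I_d$ with $A_0$ connected, and obtain $B$ from the stabilizer of a connected component. In both cases $B\times C_d$ is a solvable transitive subgroup of $\Aut(A)$.
\end{proof}

\section{Graphs with no solvable transitive subgroup}\label{sec:main}

\subsection{Seeds}

We call an inverse-closed subset $D$ of a group $G$, possibly containing $1$, a \textsl{seed} if
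\begin{enumerate}[label=(S\arabic*)]
\item every eigenvalue of $D$ lies in $4\Z$;
\item some involution of $G$ normalizes $D$;
\item $\Aut(D)$ has no solvable transitive subgroup.
\end{enumerate}

\begin{lem}\label{lem:seed-pst}
If $G$ has a seed and $4$ divides $|G|$, then $G$ has a connected Cayley graph $X$ with PST at time $\pi/2$ such that $\Aut(X)$ has no solvable transitive subgroup.
\end{lem}

\begin{proof}
Let $D$ be a seed normalized by the involution $s$. Put $S=(D\mathbin{\triangle}\{s\})\sm\{1\}$ and $X=\Cay(G,S)$. As matrices, $S=D\pm s-\varepsilon I$ with $\varepsilon\in\{0,1\}$, and $s$ commutes with $D$. By Lemma~\ref{lem:pst}, $U(\pi/2)$ is a multiple of $s$, so $X$ has PST from $x$ to $sx$. An automorphism of $X$ commutes with $U(\pi/2)$, hence with $s$, hence with $D$. Thus $\Aut(X)\le\Aut(D)$.

Since $4$ divides $|G|$, the set $G\sm D=J-D$ is also a seed normalized by $s$. It yields the complement of $X$, and one of the two graphs is connected.
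\end{proof}

A \textsl{section} of $G$ is a quotient of a subgroup of $G$.

\begin{lem}\label{lem:section}
If a section of $G$ has a seed, then $G$ has a seed.
\end{lem}

\begin{proof}
Let $M\le G$, let $\pi\colon M\to T$ be a surjective homomorphism, and let $D$ be a seed of $T$ normalized by the involution $s$. The matrix of $\pi^{-1}(D)$ is $D\otimes J$ over $M$, and $D\otimes J\otimes I$ over $G$. So (S1) holds, and (S3) follows from two applications of Lemma~\ref{lem:blowup}. The group $\pi^{-1}(\langle s\rangle)$ has even order and normalizes $\pi^{-1}(D)$, which gives (S2).
\end{proof}

It remains to find seeds in enough simple groups. We use two constructions.

\subsection{Seeds from vertex-transitive graphs}

\begin{lem}\label{lem:coset}
Let $T$ act vertex-transitively on a graph $Y$, with vertex stabilizers of even order $h$. Suppose that $h\theta\in4\Z$ for every eigenvalue $\theta$ of $Y$, and that $\Aut(Y)$ has no solvable transitive subgroup. Then $T$ has a seed.
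\end{lem}

\begin{proof}
Fix a vertex $v$ and let $D=\{g\in T:v^g\sim v\}$. Then $yx^{-1}\in D$ if and only if $v^y\sim v^x$, so $D=A(Y)\otimes J_h$. The stabilizer of $v$ normalizes $D$, and Lemma~\ref{lem:blowup} gives (S3).
\end{proof}

The next choice of $Y$ is suggested by the $30$-vertex graph $T(6)[K_2]$ of \cite[Section~6]{AG}.

\begin{prop}\label{prop:triangular}
If $q\ge5$ is odd and $q+1$ is not a power of two, then $\PSL(2,q)$ has a seed.
\end{prop}

\begin{proof}
Let $Y$ be the line graph of the complete graph on the projective line over $\FF_q$. The group $\PSL(2,q)$ is transitive on its vertices with stabilizers of order $q-1$, and the eigenvalues $2q-2$, $q-3$, $-2$ of $Y$ are even. By Whitney's theorem, $\Aut(Y)=S_{q+1}$. A subgroup of $S_{q+1}$ that is transitive on unordered pairs is primitive. It cannot be solvable, since $q+1$ is not a prime power. Now apply Lemma~\ref{lem:coset}.
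\end{proof}

\begin{prop}\label{prop:fano}
The group $\PSL(2,7)\cong\GL(3,2)$ has a seed.
\end{prop}

\begin{proof}
Consider the $42$ ordered triples $(a,b,c)$ of distinct collinear points of the Fano plane. The group $\GL(3,2)$ is transitive on them with stabilizers of order four. Let $M_i$ be the $01$-matrix of the relation ``equal $i$-th entries''. The group $S_3$ acts by permuting entries; let $\sigma$ exchange the first and third, and let $\rho$ be a cyclic shift. Then
\[
A=(M_1-I)+(M_2-I-\sigma)+(\rho+\rho^{-1})
\]
is a sum of three symmetric $01$-matrices with disjoint supports. It is the adjacency matrix of an $11$-regular graph $Y$ admitting $\GL(3,2)$.

We first find the eigenvalues. For a function $f$ on the seven points with sum zero, let $f_i$ be the function on triples that evaluates $f$ at the $i$-th entry. Then $M_if_i=6f_i$, and $M_if_j=-f_i$ for $j\ne i$. Hence
\[
Af_1=4f_1,\qquad Af_2=3f_2+f_3,\qquad Af_3=-f_1-2f_3.
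\]
Let $W$ be spanned by all these functions and the constants. The eigenvalues of $A$ on $W$ lie in $\{11,4,3,-2\}$, and the eigenvectors in $W$ for $4$ are the functions $f_1$. The space $W^\perp$ is $S_3$-invariant and is annihilated by $M_1$ and $M_2$, so $A$ acts on it as $-2I-\sigma+\rho+\rho^{-1}$. This element has eigenvalue $-1$ in the trivial representation of $S_3$, eigenvalue $1$ in the sign representation, and eigenvalues $-2,-4$ in the representation of degree two. Thus all eigenvalues of $Y$ are integers.

Every alternating function lies in $W^\perp$, because each $f_i$ is fixed by a transposition. The spectral idempotents of $A$ for $4$ and $1$ are therefore
\[
\tfrac16M_1-\tfrac1{42}J\qquad\text{and}\qquad\tfrac16\sum_{\pi\in S_3}\operatorname{sgn}(\pi)\,\pi .
\]
Let $\varphi\in\Aut(Y)$. From the entries of these idempotents we see that $\varphi$ commutes with $M_1$ and with $\rho+\rho^{-1}$, and preserves the partition of the triples by their underlying line. So $\varphi$ also commutes with $M_2-I-\sigma$, whose connected components are the classes of triples with a given second entry.

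The action of $\varphi$ on first-entry classes and line classes is a collineation. After composing with an element of $\GL(3,2)$, we may assume that $\varphi$ fixes all these classes. A second-entry class is determined by the three line classes that it meets, so it is fixed too, and $\varphi=1$. Hence $\Aut(Y)=\GL(3,2)$. A transitive subgroup has index at most four in this simple group, so it is the whole group. Lemma~\ref{lem:coset} now applies.
\end{proof}

\subsection{Seeds from conjugacy classes}

We need the following consequence of Praeger's inclusion theorem \cite[Proposition~8.1]{Praeger}. Its derivation appears in the proof of \cite[Theorem~6.10]{AG}, and it is a special case of \cite[Theorem~1.1]{CLX}.

\begin{prop}\label{prop:praeger}
Let $T$ be a non-abelian simple group, and let $\Cay(T,C)$ be conjugacy-closed and neither empty nor complete. Then each of its automorphisms has the form $x\mapsto x^\alpha t$ or $x\mapsto(x^\alpha t)^{-1}$, with $\alpha\in\Aut(T)$ and $t\in T$.
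\end{prop}

Such a graph may still have solvable transitive groups of automorphisms, arising from factorizations of $T$. We destroy them by adjoining a four-group to $C$.

\begin{lem}\label{lem:class}
Let $T$ be a non-abelian simple group with a subgroup $V\cong C_2^2$. Let $C$ be a non-empty, inverse-closed, conjugacy-closed set of elements of order greater than two. Suppose that
\begin{enumerate}[label=(\alph*)]
\item the eigenvalues of $C$ lie in $4\Z$, and no two of them differ by exactly $4$;
\item no solvable subgroup of $\Aut(T)$ has order divisible by $|T:N_T(V)|$.
\end{enumerate}
Then $C\cup V$ is a seed of $T$.
\end{lem}

\begin{proof}
The matrices $C$ and $V$ commute, and the eigenvalues of $V$ are $0$ and $4$. This gives (S1), and (S2) holds because $V$ normalizes $C\cup V$. By Lemma~\ref{lem:separate}, an element of $\Aut(C\cup V)$ lies in $\Aut(C)$ and preserves the partition of $T$ into the cosets $Vx$.

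The map $x\mapsto x^\alpha t$ takes this partition to the right cosets of $V^\alpha$, and $x\mapsto(x^\alpha t)^{-1}$ takes it to the left cosets of $V^\alpha$. Since $V$ is not normal, Proposition~\ref{prop:praeger} shows that every element of $\Aut(C\cup V)$ has the form $x\mapsto x^\alpha t$ with $V^\alpha=V$.

Regard $T$ as a subgroup of $\Aut(T)$. Sending this element to $\alpha t$ defines a homomorphism $\Aut(C\cup V)\to\Aut(T)$, and $V^{x^\alpha t}=(V^x)^{\alpha t}$. So the image of a transitive subgroup permutes the $T$-conjugates of $V$ transitively. By (b), this image is not solvable.
\end{proof}

\begin{prop}\label{prop:classes}
Each of the following groups has a seed: $\PSL(2,q)$ and $\Sz(q)$, where $q=2^p$ for an odd prime $p$; $\PSL(2,q)$, where $q\ge31$ is a Mersenne prime; and $\PSL(3,3)$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:class}. The set $C$ consists of the non-identity elements with the orders shown in Table~\ref{tab:seeds}. In $\PSL(3,3)=\SL(3,3)$ we let $V$ be the diagonal subgroup, and otherwise $V$ is any four-group. Condition (a) can be read from the table, so we must justify the listed eigenvalues and prove (b). Character values and subgroups are taken from \cite[\S38]{Dornhoff} and \cite[II.8.27]{Huppert} for $\PSL(2,q)$, from \cite{Suzuki} for $\Sz(q)$, and from \cite{Atlas} for $\PSL(3,3)$.

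\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
$T$ & orders in $C$ & eigenvalues of $C$ lie among\\
\midrule
$\PSL(2,q)$, $q=2^p$ & dividing $q+1$ & $q^2(q-1)/2,\ -q(q-1)/2,\ 0,\ q$\\
$\Sz(q)$, $q=2^p$ & $4$ & $q(q-1)(q^2+1),\ q(q-1),\ -q(q\pm\sqrt{2q}+1),\ 0$\\
$\PSL(2,q)$, $q$ Mersenne & $8$ & $2q(q-1),\ -2(q-1),\ 0,\ \pm4q$\\
$\PSL(3,3)$ & $8$ & $1404,\ -108,\ -52,\ 36,\ 0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The sets $C$ and their eigenvalues.}\label{tab:seeds}
\end{table}

\textsl{The group $\PSL(2,2^p)$.} There are $q/2$ classes in $C$, each of size $q(q-1)$. At $x\in C$ the characters of degrees $q$, $q+1$ and $q-1$ take the values $-1$, $0$ and $-\omega(x)-\omega(x)^{-1}$, where $\omega$ is a non-trivial character of the torus of order $q+1$. This gives the first row.

The group $V$ lies in the centre of a unique Sylow $2$-subgroup $P$. We have $N_T(P)=P\rtimes C_{q-1}$, and the complement is regular on the involutions of $P$. Since $3\nmid q-1$, it follows that $N_T(V)=P$, of index $q^2-1$. As $|\Aut(T):T|=p$, a counterexample to (b) would meet $T$ in a proper subgroup whose order has odd part at least $(q^2-1)/p>q+1$. But every proper subgroup lies in a group of order $q(q-1)$ or $2(q\pm1)$.

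\textsl{The group $\Sz(2^p)$.} Here $C$ is the union of two mutually inverse classes, and $|C|=q(q-1)(q^2+1)$. On $C$ the characters of degrees $q^2$, $q^2+1$ and $(q-1)(q\mp\sqrt{2q}+1)$ take the values $0$, $1$ and $-1$. The two remaining non-trivial characters are purely imaginary on $C$, and so sum to zero over it. This gives the second row.

As in the previous case, $N_T(V)$ is a Sylow $2$-subgroup, now of index $(q^2+1)(q-1)$, and $|\Aut(T):T|=p$. Every proper subgroup of $T$ lies in a group of order $q^2(q-1)$, $2(q-1)$ or $4(q\pm\sqrt{2q}+1)$. The odd parts of these orders are less than $(q^2+1)(q-1)/p$, which proves (b).

\textsl{The Mersenne case.} There are two classes in $C$, represented by elements $x$ and $x^3$ of a torus of order $(q+1)/2$, and each has size $q(q-1)$. The characters of degrees $q$ and $q+1$ take the values $-1$ and $0$ on $C$. Those of degree $(q-1)/2$ are constant on $C$ with value $\pm1$. A character of degree $q-1$ gives the eigenvalue $-q(\zeta+\zeta^3+\zeta^5+\zeta^7)\in\{0,\pm4q\}$, for some $\zeta$ with $\zeta^8=1$. This gives the third row.

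We have $N_T(V)\cong S_4$, and its index $q(q^2-1)/48$ is divisible by $4q$. Any two Sylow $q$-subgroups generate $T$. Hence a solvable subgroup of $\Aut(T)=\PGL(2,q)$ of order divisible by $q$ normalizes one of them. Its order then divides $q(q-1)\equiv2\pmod4$, which proves (b).

\textsl{The group $\PSL(3,3)$.} There are two classes in $C$, each of size $702$. The characters of degrees $13$, $27$ and $39$ take the values $-1$, $-1$ and $1$ on $C$, and the other non-trivial characters sum to zero over $C$. This gives the last row. The monomial group $N_T(V)$ has index $234$, and $|\Aut(T):T|=2$. So a counterexample to (b) would give a proper subgroup of $T$ of order divisible by $117$. But the maximal subgroups of order divisible by $13$ have order $39$.
\end{proof}

\subsection{All non-solvable groups}

A \textsl{minimal simple group} is a non-abelian simple group whose proper subgroups are all solvable.

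\begin{prop}[{Thompson \cite[Corollary~1]{Thompson}}]\label{prop:thompson}
Every minimal simple group is isomorphic to $\PSL(2,2^p)$ with $p$ prime, to $\PSL(2,3^p)$ or $\Sz(2^p)$ with $p$ an odd prime, to $\PSL(2,p)$ with $p>3$ prime, or to $\PSL(3,3)$.
\end{prop}

\begin{thm}\label{thm:main}
For a finite group $G$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $G$ is not solvable.
\item $G$ has a connected Cayley graph $X$, with perfect state transfer at time $\pi/2$, such that no solvable subgroup of $\Aut(X)$ is vertex-transitive.
\item $G$ has a connected Cayley graph with perfect state transfer that is a Cayley graph of no solvable group.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a). Assume (a), and let $M$ be a minimal non-solvable subgroup of $G$. The quotient $T$ of $M$ by a maximal normal subgroup is a minimal simple group. Every group in Proposition~\ref{prop:thompson} has order divisible by four, so by Lemmas~\ref{lem:seed-pst} and~\ref{lem:section} it suffices to find a seed of $T$.

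Proposition~\ref{prop:triangular} covers $\PSL(2,4)\cong\PSL(2,5)$, and $\PSL(2,p)$ when $p$ is not a Mersenne prime. It also covers $\PSL(2,3^p)$, since $3^p+1>4$ and $3^p+1\equiv4\pmod8$. Proposition~\ref{prop:fano} covers $\PSL(2,7)$, and Proposition~\ref{prop:classes} covers the remaining groups.
\end{proof}

\section{Conjugacy-closed graphs with an abelian regular subgroup}\label{sec:criterion}

A group $Q$ is \textsl{quasisimple} if it is perfect and $Q/Z(Q)$ is simple. A \textsl{component} of $G$ is a subnormal quasisimple subgroup. We use two standard facts \cite[Sections~8 and~31]{Asch}. First, a component either lies in a given normal subgroup or centralizes it. Second, by the three subgroups lemma,
\begin{equation}\label{eq:three}
\text{if $B$ is perfect and centralizes $[B,B_1]$, then $[B,B_1]=1$.}
\end{equation}
We also use the following part of Li's classification.

\begin{prop}[{Li \cite[Theorem~1.1]{Li}}]\label{prop:li}
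Let $P$ be a primitive permutation group with an abelian regular subgroup, and suppose that its degree is not a prime power. Then its points can be identified with $\Delta^k$, for some $k\ge1$, so that
\[
T^k\le P\le N_{\Sym(\Delta)}(T)\wr S_k
\]
in product action, where $T\le\Sym(\Delta)$ is non-abelian simple and $T^k$ is the unique minimal normal subgroup of $P$. If $|\Delta|\ge60$, then $T$ is $\Alt(\Delta)$, or a group $\PSL(d,q)$ acting on the points of its projective space.
\end{prop}

Through Lemma~\ref{lem:orbit}, we assume that $X=\Cay(G,S)$ is conjugacy-closed, that $K=\Aut(X)$ has an abelian regular subgroup, and that $Q$ is a component of $G$. For a group $H$ write $H^\circ=L(H)R(H)$, so that $G^\circ\le K$.

\subsection{A primitive section}

A block of $G^\circ$ containing $1$ is a normal subgroup of $G$, and the other blocks in its system are its cosets. In a maximal chain of blocks of $K$ from $\{1\}$ to $G$, choose consecutive members $N<M$ with $Q\le M$ and $Q\not\le N$. The normal closure $\hat Q$ of $Q$ in $G$ is perfect, lies in $M$, and centralizes $N$. Put $H=M/N$ and $\bar Q=QN/N$.

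The setwise stabilizer $K_M$ induces a primitive group $P$ on $H$. This group contains $H^\circ$. It also contains a transitive abelian subgroup, which is necessarily regular. Since $\bar Q$ is a component of $H$, the order of $H$ is not a prime power, and Proposition~\ref{prop:li} applies. Put $m=|\Delta|$.

\begin{lem}\label{lem:primitive}
The identification of $H$ with $\Delta^k$ comes from a direct decomposition $H=H_1\times\dots\times H_k$, which can be numbered so that $\bar Q\le H_1$. Moreover $m\ge60$ and $T=\Alt(\Delta)$.
\end{lem}

\begin{proof}
An element $h$ of $L(H)$ or $R(H)$ has a transitive centralizer in $P$, so it moves all points through the same Hamming distance. Suppose that $h$ induces a cycle of length $\ell\ge2$ on the coordinates. The contribution of this cycle to the distance depends only on the entries in its $\ell$ coordinates, and the rest of the distance is independent of them. So the contribution is constant. However, it is at most $1$ for a suitable point, while its average is $\ell(1-1/m)>1$. Hence $H^\circ\le\Sym(\Delta)^k$.

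The line through $1$ in the $i$-th coordinate direction is therefore a block of $H^\circ$, and so is a normal subgroup $H_i$ whose cosets are the parallel lines. These subgroups generate $H$ and have order $m$, so $H$ is their direct product. The component $\bar Q$ cannot centralize all of them, so it lies in one, say $H_1$. Thus $m\ge60$.

Suppose that $T=\PSL(d,q)$. Then $H_1^\circ$ acts on the line $H_1$ as a subgroup of $\mathrm{P\Gamma L}(d,q)$, and the perfect group $L(\bar Q)$ lies in $\PSL(d,q)$. Let $B$ be the derived subgroup of its preimage in $\GL(d,q)$; this group is perfect and non-trivial. Let $B_1$ be the preimage of $R(H_1)$ in $\mathrm{\Gamma L}(d,q)$. The group $[B,B_1]$ consists of scalars, so $B$ centralizes $B_1$ by \eqref{eq:three}. But $B_1$ is transitive on non-zero vectors, and hence irreducible over the prime field. Its centralizer is abelian, by Schur's lemma and Wedderburn's theorem, a contradiction.
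\end{proof}

\subsection{Lifting the alternating groups}

Call the cosets of $N$ in $G$ \textsl{fibres}. Let $F$ be the normal closure of $\hat Q^\circ$ in $K$, let $E$ be the kernel of $F$ on the set of fibres, and use bars for the images of subgroups of $F$ in $F/E$. For a fibre $\alpha$, write $F_\alpha$ and $F_{(\alpha)}$ for its setwise and pointwise stabilizers, and put $E_{(\alpha)}=E\cap F_{(\alpha)}$.

The group $F$ fixes every coset of $M$. Since $K=R(G)K_M$ and $R(G)$ normalizes $\hat Q^\circ$, the $K_M$-conjugates of $\hat Q^\circ$ generate $F$. On $H$, the group $\hat Q^\circ$ induces a non-trivial perfect subgroup of $\Sym(\Delta)^k$. Hence $F$ induces exactly $\Alt(\Delta)^k$ on $H$. Conjugating by $R_x$ gives the same description on the fibres in $Mx$, where the $i$-th coordinate of $Nhx$ is the $H_i$-component of $Nh$.

Thus $\bar F$ is a subdirect product of copies of $A_m$, one for each coordinate of each coset of $M$. By Scott's lemma \cite{Scott}, a subdirect product of non-abelian simple groups is a direct product of full diagonal subgroups. Since $\Aut(A_m)=S_m$, we may write
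\[
\bar F=T_1\times\dots\times T_t,\qquad T_j=\Alt(\Delta_j),\quad|\Delta_j|=m,
\]
where the $k$ coordinates of any one coset of $M$ are identified with $k$ different sets $\Delta_j$. In particular, $\bar F_\alpha$ is a direct product of $t$ non-abelian simple groups, the $j$-th being $T_j$ or a point stabilizer in $T_j$.

\begin{lem}\label{lem:pointwise}
For every fibre $\alpha$ we have $F_\alpha=EF_{(\alpha)}$.
\end{lem}

\begin{proof}
Conjugating by $R(G)$, we may take $\alpha=N$. Then $F_{(\alpha)}$ contains the conjugations by elements of $\hat Q$. As $\hat Q$ is perfect, their normal closure in $\hat Q^\circ$ is $\hat Q^\circ$. The normal closure of $F_{(\alpha)}$ in $F$ is generated by the groups $F_{(\beta)}$ with $\beta\subseteq M$, so it is normalized by $K_M$. It contains $\hat Q^\circ$, and therefore equals $F$.

Hence $\bar F_{(\alpha)}$ projects non-trivially to every $T_j$. Being normal in $\bar F_\alpha$, it contains every simple factor of $\bar F_\alpha$.
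\end{proof}

\begin{lem}\label{lem:kernel}
Let $\alpha,\beta$ be fibres and let $W=\langle F_{(\alpha)},F_{(\beta)}\rangle$. Then $W\cap F_\beta=F_{(\beta)}E_{(\alpha)}$.
\end{lem}

\begin{proof}
Put $U=E_{(\alpha)}E_{(\beta)}$, a normal subgroup of $E$ contained in $W$. Both $E$ and $F_{(\alpha)}$ are normal in $F_\alpha$, so $[E,F_{(\alpha)}]\le U$, and likewise for $\beta$. Hence $U$ is normal in $W$, and $W/U$ is a central extension of $\bar W$ with kernel $(W\cap E)/U$. By Lemma~\ref{lem:pointwise}, the group $F_{(\alpha)}U/U$ maps isomorphically onto $\bar F_\alpha$, and likewise for $\beta$. So $W/U$ is generated by two perfect groups and is perfect.

We have $\bar W=W_1\times\dots\times W_t$, where $W_j$ is $T_j$ or a point stabilizer in $T_j$. Let $\tilde W_j$ be the derived subgroup of the preimage of $W_j$ in $W/U$. It is a perfect central extension of $W_j$, and it splits over the $j$-th factor of $\bar F_\alpha$. By Schur's theorem \cite[Section~33]{Asch}, the only proper perfect central extension of $A_n$ for $n\ge8$ is the double cover, in which double transpositions lift to elements of order four. Therefore $\tilde W_j\cong W_j$.

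The product of the normal subgroups $\tilde W_j$ has abelian quotient in the perfect group $W/U$, so it equals $W/U$. Comparing orders gives $W\cap E=U$. Finally, Lemma~\ref{lem:pointwise} gives $W\cap F_\beta=F_{(\beta)}(W\cap E)=F_{(\beta)}E_{(\alpha)}$.
\end{proof}

\begin{lem}\label{lem:orbit}
If $x,y\in G\sm C_G(Q)$ and $Qx=Qy$, then some automorphism of $X$ fixes $1$ and maps $x$ to $y$.
\end{lem}

\begin{proof}
Put $\alpha=N$, $\beta=Nx$ and $\gamma=Ny$. The fibres $\beta$ and $\gamma$ differ at most in the first coordinate of $Mx$. Let $T_j$ be the factor acting on that coordinate.

We claim that $F_\alpha$ does not fix the first coordinate of $\beta$. Suppose that it does. For $u\in Q$, conjugation by $u$ lies in $F_\alpha$ and maps $\beta$ to $N(u^{-1}\cdot xux^{-1})x$. So $u^{-1}\cdot xux^{-1}$ has trivial $H_1$-component for all $u\in Q$. The component $x\bar Qx^{-1}$ of $H$ lies in some $H_i$. If $i\ne1$, we obtain $\bar Q=1$, which is false. Hence $i=1$ and $[Q,\langle x\rangle]\le N$. By \eqref{eq:three}, $x$ centralizes $Q$, a contradiction. The same argument applies to $\gamma$.

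So the $j$-th factor of $\bar F_\alpha$ is $T_j$, or the stabilizer of a point other than the first coordinates of $\beta$ and $\gamma$. By Lemma~\ref{lem:pointwise}, some $w\in F_{(\alpha)}$ maps $\gamma$ to $\beta$, and the group $W=\langle F_{(\alpha)},F_{(\beta)}\rangle$ satisfies $T_j\le\bar W$.

It follows that $W$ contains the conjugate $F_{(Nux)}$ of $F_{(\beta)}$ for each $u\in Q$. For $v\in Q$, the map $z\mapsto v^{-1}zv^{ux}$ lies in $F_{(Nux)}$. Comparing it with the map for $u=1$ shows that $W$ contains right multiplication by $[v,u]^x$. As $Q$ is perfect, $R(Q^x)\le W$. Since $y\in Qx=xQ^x$, the vertices $x$ and $y$ lie in one $W$-orbit.

The vertices $x$ and $y^w$ of the block $\beta$ therefore lie in one orbit of $W\cap F_\beta$. Since $F_{(\beta)}$ fixes $x$, Lemma~\ref{lem:kernel} shows that they lie in one orbit of $E_{(\alpha)}$. Thus $x$ and $y$ lie in one orbit of $F_{(\alpha)}$, a group that fixes $1$.
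\end{proof}

\subsection{The criterion and the graphs of Pantangi and Sin}

\begin{thm}\label{thm:criterion}
Let $X=\Cay(G,S)$ be conjugacy-closed, let $Q$ be a component of $G$, and let $C=C_G(Q)$. If $X$ is a Cayley graph of an abelian group, then
\begin{equation}\label{eq:criterion}
\text{for every $g\in G$, the set $Qg\sm C$ is contained in $S$ or disjoint from $S$.}
\end{equation}
If $G'=Q$ and $C$ is abelian, then the converse holds.
\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lem:orbit}, since $S$ is the neighbourhood of $1$.

For the converse, let $\pi\colon G\to G/Q$ be the quotient map and let $Z=C\cap Q$. Then $C$ is an abelian extension of $\pi(C)$ with kernel $Z$. The restriction map $\operatorname{Ext}^1_\Z(G/Q,Z)\to\operatorname{Ext}^1_\Z(\pi(C),Z)$ is surjective, because $\operatorname{Ext}^2_\Z$ vanishes. So $C$ lies in an abelian group $B_0$ to which $\pi|_C$ extends as a surjection onto $G/Q$ with kernel $Z$. Let $B$ be the direct product of $B_0$ and a cyclic group of order $|Q:Z|$. We obtain a surjection $\pi'\colon B\to G/Q$ that agrees with $\pi$ on $C$ and has kernel of order $|Q|$.

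Over each coset of $\pi(C)$ in $G/Q$ there are equally many cosets of $C$ in $G$ and in $B$, and each maps onto that coset. Pair them off, and in each pair choose representatives with the same image. This gives a bijection $\psi\colon G\to B$ with $\pi'(\psi(x))=\pi(x)$ and $\psi(cx)=c\psi(x)$ for $c\in C$.

By \eqref{eq:criterion}, we have $S=(S\cap C)\cup(\pi^{-1}(D)\sm C)$ for some $D\subseteq G/Q$. Hence $\psi$ is an isomorphism from $X$ to $\Cay\bigl(B,(S\cap C)\cup(\pi'^{-1}(D)\sm C)\bigr)$.
\end{proof}

\begin{cor}\label{cor:linear}
Let $G$ be non-solvable with $\SL(n,q)\le G\le\GL(n,q)$ or $\SU(n,q)\le G\le\GU(n,q)$. A conjugacy-closed graph $\Cay(G,S)$ is a Cayley graph of an abelian group if and only if the membership of a non-scalar element of $G$ in $S$ depends only on its determinant.
\end{cor}

\begin{proof}
The subgroup of determinant one is quasisimple and equal to $G'$, and its centralizer consists of the scalar matrices in $G$.
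\end{proof}

\begin{cor}\label{cor:PS}
For every odd prime power $q\ge5$, none of the $\GL(2,q)$, $\GU(2,q)$ and $\SL(2,q)$ graphs of \cite[Theorems~4.8, 4.15 and~4.16]{PS} is a Cayley graph of an abelian group.
\end{cor}

\begin{proof}
All three connection sets contain the non-identity unipotent matrices, which have determinant one. Any non-scalar diagonal matrix in these sets has eigenvalues $1$ and $-1$; in the unitary case we use an orthonormal basis. Choose $a\ne\pm1$ with $a^{q-1}=1$ in the linear cases, and with $a^{q+1}=1$ in the unitary case. Then $\operatorname{diag}(a,a^{-1})$ is a non-scalar element of determinant one outside the connection set, and Corollary~\ref{cor:linear} applies.
\end{proof}

The $\GU(2,3)$ graph is treated in \cite[Proposition~6.11]{AG}. So the $\GL(2,3)$ graph, which is $K_{48}$ minus a perfect matching, is the only member of the $\GL$ and $\GU$ families with an abelian presentation.

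\begin{rem}\label{rem:metabelian}
In Corollary~\ref{cor:PS} one cannot replace ``abelian'' by ``metabelian''. Let $B\cong\FF_q\rtimes\FF_q^\times$ be the stabilizer of a non-zero vector in $\GL(2,q)$, and let $Z$ be a Singer cycle. Every element of $\GL(2,q)$ is uniquely a product $bz$ with $b\in B$ and $z\in Z$. So the maps $x\mapsto b^{-1}xz$ form a metabelian regular group of automorphisms of the $\GL(2,q)$ graph. Those with $\det b=\det z$ act regularly on $\SL(2,q)$. They preserve the $\SL(2,q)$ graph, because $\GL(2,q)$ normalizes its connection set.
\end{rem}

\section{Graphical regular representations}\label{sec:grr}

We now pack several matrices with integer eigenvalues into one Cayley graph, using a group ring version of the Maiorana--McFarland construction of bent functions \cite{McF}. The remaining symmetry is removed by a sparse cubelike GRR, of the kind introduced by Imrich \cite{Imrich}.

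\begin{lem}\label{lem:cubelike}
For $r\ge10$ there is a set $Z\subseteq\FF_2^{2r}$ of size $4r+2$, with non-zero sum, such that $\Cay(\FF_2^{2r},Z)$ is a connected GRR.
\end{lem}

\begin{proof}
Replace the edges of $K_4$ by paths of lengths $1,2,3,4,5$ and $2r-13$. The resulting graph $\Lambda$ has $2r$ vertices and $2r+2$ edges, no triangles, and no non-identity automorphism. Let $Z$ consist of the basis vectors $e_i$, for $i\in V(\Lambda)$, and the vectors $e_i+e_j$, for $ij\in E(\Lambda)$. Its sum $\sum_i(1+\deg i)e_i$ is non-zero, since $\Lambda$ has a vertex of degree two.

The neighbourhood of a vertex in the Cayley graph induces a copy of $\Lambda$ with a triangle erected on each edge. The new vertices have degree two and the old ones have degree at least four, so this graph has no non-identity automorphism either. An automorphism of the Cayley graph that fixes a vertex therefore fixes its neighbours, and is trivial by connectedness.
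\end{proof}

\begin{lem}\label{lem:pack}
Let $b_1,\dots,b_k\in\Z\Gamma$ be symmetric, with all coefficients $\pm1$ and all eigenvalues integers, and suppose that $\bigcap_i\Aut(b_i)=R(\Gamma)$. If $r\ge10$ and $2^r\ge k+r$, then $\Gamma\times C_2^{2r}$ has a connected GRR with PST at time $\pi/2$.
\end{lem}

\begin{proof}
Choose a family $(a_u)_{u\in\FF_2^r}$ that contains every $b_i$ and whose other members are $J$, with $a_u=J$ whenever $u$ is a standard basis vector. Write $C_2^{2r}=\FF_2^r\times\FF_2^r$, and let $f$ be the element of $\Z[\Gamma\times C_2^{2r}]$ with coefficients
\[
f(x,u,v)=(-1)^{u\cdot v}a_u(x).
\]
It is symmetric. On the subspace belonging to the character $(u,v)\mapsto(-1)^{u\cdot u'+v\cdot v'}$, it acts as $\pm2^ra_{v'}$. So the set $D=(J+f)/2$, on which $f$ equals $1$, has all eigenvalues in $2^{r-1}\Z$.

Take $Z\subseteq\{1\}\times C_2^{2r}$ from Lemma~\ref{lem:cubelike}, and let $X$ be the Cayley graph with connection set $(D\mathbin{\triangle}Z)\sm\{1\}$. Up to a multiple of $I$, its adjacency matrix is $D+B$, where $B=\sum_{z\in Z}\pm z$ is central. The product of the elements of $Z$ is not the identity, so $X$ has PST at time $\pi/2$ by Lemma~\ref{lem:pst}.

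Two eigenvalues of $B$ differ by at most $8r+4<2^{r-1}$. By Lemma~\ref{lem:separate}, an automorphism of $X$ commutes with $f$ and $B$, and so also with $Z$. By Lemma~\ref{lem:cubelike} it has the form $(x,w)\mapsto(\sigma(x),w+c(x))$, where $\sigma\in\Sym(\Gamma)$ and $c\colon\Gamma\to\FF_2^{2r}$. Given $x,y\in\Gamma$, put $c(x)+c(y)=(u_0,v_0)$. Commuting with $f$ means that
\[
(-1)^{(u+u_0)\cdot(v+v_0)}\,a_{u+u_0}\bigl(\sigma(y)\sigma(x)^{-1}\bigr)=(-1)^{u\cdot v}\,a_u(yx^{-1})
\]
for all $u$ and $v$. Varying $v$ gives $u_0=0$, and letting $u$ run over the standard basis then gives $v_0=0$. Hence $c$ is constant and $\sigma\in\bigcap_u\Aut(a_u)=R(\Gamma)$. So $X$ is a GRR. It is connected, as is every GRR on more than two vertices.
\end{proof}

\begin{thm}\label{thm:grr}
Let $G$ be a finite group generated by $g_1,\dots,g_k$, and let $r\ge10$ satisfy $2^r\ge k+r+4$. Then $G\times D_8\times C_4\times C_2^{2r}$ has a connected graphical regular representation with perfect state transfer at time $\pi/2$. If the $g_i$ are involutions, then so does $G\times C_2^{2r}$.
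\end{thm}

\begin{proof}
If the $g_i$ are involutions, apply Lemma~\ref{lem:pack} with $\Gamma=G$ and $b_i=J-2g_i$.

In general let $\Gamma=G\times D_8\times\langle c\rangle$, where $c$ has order four and the dihedral group $D_8$ of order eight is generated by involutions $s,t$. Put $z=(st)^2$, $V=\langle s,z\rangle$ and $n=(1+s)t(1-s)$. The coefficients of $n$ are $\pm1$ on $Vt$ and zero on $V$, and
\[
n^2=0,\qquad zn=-n,\qquad nn^*+n^*n=8(1-z).
\]
Let $j$ be the sum of the elements of $G$, and let $e$ be the sum of the elements of $\Gamma$ outside $G\times Vt\times\{c,c^{-1}\}$. For $h\in\{j,\,j-2,\,j-2g_1,\dots,j-2g_k\}$ put
\[
a_h=hnc+h^*n^*c^{-1},\qquad b_h=e+a_h.
\]
Then $b_h$ is symmetric with all coefficients $\pm1$.

The element $hh^*=h^*h$ has eigenvalues in $\{0,4,|G|^2,(|G|-2)^2\}$, and $a_h^2=8hh^*(1-z)$. So the eigenvalues of $a_h$ are integers. The same holds for $e$, which is the preimage of an inverse-closed subset of $\Gamma/(G\times V)\cong C_2\times C_4$. Since $ze=e$ and $za_h=-a_h$, we have $ea_h=a_he=0$. Hence the eigenvalues of $b_h$ are integers.

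Let $\sigma$ be a permutation commuting with $J-2s$, with $J-2t$ and with every $b_h$. The elements of $\Q\Gamma$ commuting with $\sigma$ form a subalgebra, which contains $\Q D_8$. It therefore contains $(1+s)(1-z)b_h=4hnc$, and hence $hc(nn^*+n^*n)=8hc(1-z)$. Taking differences, it contains $gc(1-z)$ for each $g\in\{1,g_1,\dots,g_k\}$. The positive entries of this last matrix form the matrix $gc$, so $\sigma$ commutes with $gc$. These elements, together with $s$ and $t$, generate $\Gamma$. Thus $\sigma\in R(\Gamma)$, and Lemma~\ref{lem:pack} applies to our $k+4$ elements.
\end{proof}

For $G=1$, the last statement of the theorem gives cubelike GRRs with PST on $4^r$ vertices for all $r\ge10$.

\section{An abelian subgroup of index three}

A non-empty conjugacy-closed Cayley graph of odd order with integer eigenvalues has an odd eigenvalue \cite{AGo}. The following construction rests on the failure of this statement for general connection sets.

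\begin{prop}\label{prop:index3}
There is a group of order $2646\equiv2\pmod4$, with an abelian subgroup of index three, that has a connected Cayley graph with perfect state transfer.
\end{prop}

\begin{proof}
Let $D$ be the complement in $\Z_{21}$ of the planar difference set $\{3,6,7,12,14\}$. Then $|D|=16$, and $|\chi(D)|=2$ for every non-trivial character $\chi$. Define a graph $Y$ on $\Z_3\times\Z_{21}\times\Z_{21}$ by joining $(i,x,y)$ to $(i+1,x',y')$ whenever $x'-y\in D$. The abelian group of triples $(a_0,a_1,a_2)\in\Z_{21}^3$ with sum zero acts on $Y$ by $(i,x,y)\mapsto(i,x+a_{i-1},y+a_i)$. Together with the shift $i\mapsto i+1$, it generates a regular group $N\cong\Z_{21}^2\rtimes C_3$.

Let $f_{i,\chi,\psi}$ be the function equal to $\chi(x)\psi(y)$ on level $i$ and zero elsewhere. It is annihilated by $A(Y)$ if both characters are non-trivial. For $\chi\ne1$, the functions $f_{i,1,\chi}$ and $f_{i+1,\chi,1}$ span an invariant subspace with eigenvalues $\pm21|\chi(D)|=\pm42$. The three functions $f_{i,1,1}$ give the eigenvalues $672,-336,-336$. So $Y$ is connected and all its eigenvalues are even.

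The lexicographic product $Y[K_2]$ is a connected Cayley graph of $N\times C_2$ with adjacency matrix $A(Y)\otimes J_2+I\otimes(J_2-I)$. It has PST at time $\pi/2$ by Lemma~\ref{lem:pst}.
\end{proof}

This graph has no abelian presentation, since a connected abelian Cayley graph with PST on more than two vertices has order divisible by four \cite{TFC}.

\section{Conclusions and open problems}

Theorem~\ref{thm:main} determines the groups on which PST can occur without a solvable presentation. For abelian presentations it leaves only the solvable groups undecided. The examples of \cite{AG} and Proposition~\ref{prop:index3} suggest that the answer for these groups is irregular.

\begin{prob}
Which solvable groups have a connected Cayley graph with perfect state transfer and no abelian Cayley presentation? Which groups of twice odd order have a connected Cayley graph with perfect state transfer at all?
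\end{prob}

The graphs of Theorem~\ref{thm:main} are built on the given group, but usually have many automorphisms. Those of Theorem~\ref{thm:grr} have as few automorphisms as possible, at the cost of an extra direct factor.

\begin{prob}
Which non-abelian simple groups have a graphical regular representation with perfect state transfer?
\end{prob}

\end{document}
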